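\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{mainth}{Main Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\PG{\mathrm{PG}}
\def\F{\mathbb{F}}

\title{On point sets with linear sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every subspace of $\PG(n,q^h)$ meets an $\F_q$-linear set in an $\F_q$-linear
set. We consider the converse problem: can linearity be recognised in sections
of bounded dimension? Hermitian curves show that lines do not suffice. We prove
that planes do suffice when $q$ is large in terms of $h$, for every $n$ and with
no assumption on the size of the set or on its secants. If all line sections are
linear, a positive proportion of the planes is already enough. We also prove
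that, for every $h$, sections of a dimension depending only on $h$ suffice for
all $q$ and all $n$.
\end{abstract}

\section{Introduction and preliminaries}

Throughout, $q$ is a prime power, $h\geq 2$, $F=\F_{q^h}$, and $V$ is a vector
space of dimension $n+1\geq 3$ over $F$, with projective space $\PG(n,q^h)$. The
span of a set of vectors over a subfield $K$ of $F$ is written
$\langle\,\cdot\,\rangle_K$. The {\em cone} $C(S)$ of a point set $S$ consists of
the zero vector and all vectors that represent a point of $S$.

For a $K$-subspace $U$ of $V$, put
$$L_U=\{\langle u\rangle_F : u\in U\setminus\{0\}\}.$$
A point set is {\em $K$-linear} if it equals $L_U$ for some $K$-subspace $U$. We
allow $U=\{0\}$, so the empty set is linear. The {\em weight} of a point
$\langle x\rangle_F$ with respect to $U$ is $\dim_K(U\cap Fx)$. If
$U=\langle u,v\rangle_K$, where $u$ and $v$ are independent over $F$, then $L_U$
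is a {\em $K$-subline}. The survey \cite{polverino} describes the role of linear
sets in the theory of blocking sets, semifields and translation ovoids.

Lunardon and Polverino \cite{LP} showed that the linear sets are the
subgeometries and their projections. Like the definition, this description
involves an auxiliary object, and in applications the difficulty is to produce
that object from the point set alone. Every section of a linear set by a
subspace is linear, which leads to the following local-to-global problem.

\begin{itemize}
\item[] {\em Is there a number $k$, independent of $n$, such that a point set of
$\PG(n,q^h)$ is $\F_q$-linear whenever all its sections by subspaces of
dimension at most $k$ are $\F_q$-linear? If so, how small can $k$ be?}
\end{itemize}

We have not found this question treated in this generality. The criteria for
linearity that we know of concern special classes of point sets:
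\begin{itemize}
\item sets all of whose secant lines meet them in Baer sublines, which are Baer
subgeometries or Hermitian curves (for unitals, see \cite{FK} and
\cite{lefevre}; in general, see Grundh\"ofer, Stroppel and Van Maldeghem
\cite{GSV});
\item sets that are already known to be embedded copies of $\PG(m,q)$ (see
\cite{limbos});
\item clubs of a projective line (see \cite[Theorem 4.1]{LZ});
\item small minimal blocking sets, the subject of the linearity conjecture (see
\cite{sziklai}; for a reduction to the plane, see \cite{VdV}; see also the
recent preprint \cite{sziklai2}).
\end{itemize}

Three phenomena make it hard to glue linear sections together. A linear set need
not determine its defining subspace up to a scalar \cite{CMPo}. It may contain
sublines that do not come from that subspace \cite{LV,CZ}. Finally, the point
set $L_U$ may be linear over a larger field than $U$ is \cite{JV,CMPe}, and this
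field may vary from one section to another.

We show that the problem has a positive answer for all $q$ and $h$, and that one
can take $k=2$ for all but finitely many $q$ when $h$ is fixed.

\begin{mainth}\label{main1}
Let $q\geq h^{120h}$. A point set of $\PG(n,q^h)$ is $\F_q$-linear if and only
if it meets every plane in an $\F_q$-linear set.
\end{mainth}

This will follow from a stronger statement, Theorem \ref{robust}, in which only
the line sections and a positive proportion of the plane sections are assumed to
be linear. The second main theorem has no restriction on the field.

\begin{mainth}\label{main2}
For every $q$, a point set of $\PG(n,q^h)$ is $\F_q$-linear if and only if it
meets every subspace of dimension less than $q^{16h}$ in an $\F_q$-linear set.
\end{mainth}

Thus, over a given field, the $\F_q$-linear sets of all dimensions are
characterised by a finite list of excluded sections. Using the first theorem for
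$q\geq h^{120h}$ and the second for the remaining $q$, we obtain a bound that
depends on neither $q$ nor $n$.

\begin{corollary}
For all $q$ and $n$, a point set of $\PG(n,q^h)$ is $\F_q$-linear if and only if
it meets every subspace of dimension less than $h^{1920h^2}$ in an
$\F_q$-linear set.
\end{corollary}

\begin{remark}\label{hermitian}
If $h=2a$ is even, planes cannot be replaced by lines, for any $q$. A Hermitian
curve of $\PG(2,q^{2a})$ meets every line in a point or a Baer subline, and these
sets are $\F_q$-linear. Suppose that the curve equals $L_U$. It has $q^{3a}+1$
points, so $\dim_{\F_q}U\geq 3a+1$, and every line meets $U$ in dimension at
least $a+1$. The tangent lines then show that all points of the curve have
weight at least $a+1$. Hence a secant line meets $U$ in dimension at least
$2a+2$ and is contained in $L_U$, a contradiction.
\end{remark}

We have not tried to optimise the constants. We do not know whether planes
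suffice for every $q$, or whether lines suffice when $h$ is odd and $q$ is
large.

\section{Previous results}

We need three standard results. For a subset $A$ of an abelian group, $jA$
denotes the set of sums of $j$ elements of $A$.

\begin{theorem}\label{tools}
\begin{itemize}
\item[(i)] {\rm (Schwartz--Zippel \cite{schwartz})} Let $K$ be a subfield of
order $r$ of a field $E$. A non-zero polynomial of degree at most $D$ in $m$
variables over $E$ vanishes on at most a fraction $D/r$ of $K^m$.
\item[(ii)] {\rm (B\'ezout's inequality, see \cite{heintz})} If a system of
polynomials of degree at most $D\geq 1$ in $m$ variables over an algebraically
closed field has finitely many common zeros, then it has at most $D^m$ of them.
\item[(iii)] {\rm (Pl\"unnecke's inequality, see \cite[Section 6.5]{TV})} If $A$
is a finite non-empty subset of an abelian group and $|2A|\leq M|A|$, then
$|jA|\leq M^j|A|$ for all $j\geq 1$.
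\end{itemize}
\end{theorem}

The facts in the next lemma are well known, and we include their short proofs.
Part (iii) is the algebraic form of the principle, due to Lavrauw and Van de
Voorde \cite[Theorem 8]{LV}, that a subline either lies in a linear set or meets
it in few points.

\begin{lemma}\label{basic}
Let $U\neq\{0\}$ be an $\F_q$-subspace of $V$.
\begin{itemize}
\item[(i)] $|L_U|\equiv 1 \pmod q$.
\item[(ii)] If $L_U$ is $K$-linear, then it is defined by a $K$-subspace that
has a point of weight one.
\item[(iii)] Viewing $V$ as an $\F_q$-space, $C(L_U)$ is the set of common zeros
of a family of polynomials of degree at most $h$.
\item[(iv)] If $U$ has a point of weight one, then
$|L_U|\geq (1-h/q)|U|/(q-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The numbers $(q^w-1)/(q-1)$, where $w$ runs through the weights of the
points of $L_U$, add up to $(|U|-1)/(q-1)$. Each of them, and their sum, is $1$
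modulo $q$.

(ii) Take a defining $K$-subspace of least dimension. If all its points had
weight at least two, each of its hyperplanes would define the same set.

(iii) For $x\in V$, consider the $\F_q$-linear map $\mu_x\colon F\to V/U$,
$\lambda\mapsto\lambda x+U$. Its matrix depends linearly on $x$, and
$x\in C(L_U)$ if and only if all its $h\times h$ minors vanish.

(iv) A vector $x\in U$ represents a point of weight one if and only if $\mu_x$
has rank $h-1$. By assumption, some $(h-1)\times(h-1)$ minor is not identically
zero on $U$. By Theorem \ref{tools}(i), it is non-zero on at least $(1-h/q)|U|$
vectors of $U$. A point of weight one contains exactly $q-1$ non-zero vectors of
$U$, and the bound follows.
\end{proof}

\section{On the sublines through two points of a linear set}

Let $K$ be a field with $\F_q\subseteq K\subseteq F$, and put $r=|K|$ and
$e=[F:K]$. Given a point set $S$ and $F$-independent vectors $u,v$, let
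$\nu_K(u,v)$ be the number of cosets $\lambda K^*$ in $F^*$ for which
$$\langle u,\lambda v\rangle_K\subseteq C(S).$$
This number counts the $K$-sublines of $S$ through $\langle u\rangle_F$ and
$\langle v\rangle_F$. It depends only on these two points and on the section of
$S$ by the line joining them. The aim of this section is to bound $\nu_K$ in
terms of $e$ for almost all pairs in a $K$-linear set, unless the set is linear
over a larger field.

Fix a $K$-subspace $U$ of $V$ and let $S=L_U$. Let $E$ be an algebraic closure
of $F$, and put $V_E=V\otimes_K E$ and $U_E=U\otimes_K E$. Then
$$V_E=\bigoplus_{i\in\mathbb{Z}/e}V_i,$$
where the action of $a\in F$ on $V$ induces multiplication by the scalar
$a^{r^i}\in E$ on $V_i$. The Frobenius map $\varphi=1\otimes(c\mapsto c^r)$
preserves $U_E$ and maps $V_i$ onto $V_{i+1}$. Write $x_i$ for the component of
$x\in V_E$ in $V_i$, and $\bar x_i$ for its image in $V_E/U_E$. Define
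$$\omega(x)=\bar x_0\wedge\dots\wedge\bar x_{e-1},\qquad
Y=\{x\in V_E:\omega(x)=0\}.$$
For non-zero $x\in V$, the components $x_i$ form a basis of $Fx\otimes_KE$. So if
$\langle x\rangle_F$ has weight $w$, the vectors $\bar x_i$ span a space of
dimension $e-w$. In particular,
\begin{equation}\label{rational}
Y\cap V=C(L_U).
\end{equation}

For $I\subseteq\mathbb{Z}/e$ and $x,y\in V_E$, let $[x,y]_I$ be the vector with
components $x_i$ for $i\in I$ and $y_i$ for $i\notin I$. We call a pair
$(u,v)\in U^2$ {\em rigid} if $[u,v]_I\notin Y$ for every proper non-empty subset
$I$ of $\mathbb{Z}/e$. The finiteness argument in the next lemma is the one used
for the multiplicative inverse eigenvalue problem; see Friedland
\cite{friedland}.

\begin{lemma}\label{few}
Let $r>e$, and let $(u,v)$ be a rigid pair of $F$-independent vectors. Then
$\langle u\rangle_F$ has weight one and $\nu_K(u,v)\leq e^{e-1}$.
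\end{lemma}

\begin{proof}
Both statements are trivial for $e=1$, so let $e\geq 2$. Taking $|I|=e-1$ shows
that $e-1$ of the vectors $\bar u_i$ are independent. Hence $\langle u\rangle_F$
has weight one.

For $z\in E^e$ we have
$$\bigwedge_{i=0}^{e-1}(\bar u_i+tz_i\bar v_i)=\sum_{j=0}^e t^jf_j(z),
\qquad\mbox{where}\quad
f_j(z)=\sum_{|J|=j}\Big(\prod_{i\in J}z_i\Big)\,\omega([v,u]_J).$$
Let $Z\subseteq\PG(e-1,E)$ be the algebraic set defined by
$f_1=\dots=f_{e-1}=0$. If the support $J$ of $z$ is a proper non-empty subset of
$\mathbb{Z}/e$, then $f_{|J|}(z)$ has just one non-zero term, so $z$ does not
represent a point of $Z$. Thus $Z$ is disjoint from the hyperplane $z_0=0$, and
is therefore finite. By Theorem \ref{tools}(ii), $|Z|\leq e^{e-1}$.

Suppose that $\langle u,\lambda v\rangle_K\subseteq C(L_U)$. By
(\ref{rational}), $\omega(u+t\lambda v)=0$ for all $t\in K$. This expression has
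degree at most $e<r$ in $t$, so all its coefficients vanish. Hence
$(\lambda,\lambda^r,\dots,\lambda^{r^{e-1}})$ represents a point of $Z$.
Different cosets $\lambda K^*$ give different points.
\end{proof}

\begin{theorem}\label{dichotomy}
Suppose that $U$ has a point of weight one, and that $L_U$ is not linear over
any subfield of $F$ that properly contains $K$. Then at most a fraction
$2^ee/r$ of the pairs in $U^2$ are not rigid.
\end{theorem}

\begin{proof}
The map $(x,y)\mapsto\omega([x,y]_I)$ is polynomial of degree at most $e$. By
Theorem \ref{tools}(i), it is enough to show that it is not identically zero on
$U_E\times U_E$, for each proper non-empty $I$. Suppose to the contrary that,
for some such $I$, the subspace
$$M=\{[x,y]_I:x,y\in U_E\}$$
is contained in $Y$. Note that $M$ contains $U_E$.

The group $T=(E^*)^e$ acts on $V_E$ by scaling the components, and it preserves
$Y$. Let $Y_0$ be the Zariski closure of $TU_E$. Then $Y_0\subseteq Y$, and $Y_0$
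is invariant under $T$ and $\varphi$.

We first show that $M\subseteq Y_0$. Let $\Omega$ be the open set of those
$x\in V_E$ for which any $e-1$ of the vectors $\bar x_i$ are independent. If
$x\in Y\cap\Omega$, there is a relation $\sum c_i\bar x_i=0$ in which all $c_i$
are non-zero, so $x\in TU_E$. If $u\in U$ represents a point of weight one, then
$\sum\bar u_i=0$ is, up to a scalar, the only relation between the $\bar u_i$, so
$u\in\Omega$. It follows that $M\cap\Omega$ is a non-empty open subset of $M$
contained in $TU_E$. Taking closures gives $M\subseteq Y_0$.

Call a subset $J$ of $\mathbb{Z}/e$ {\em split} if $[x,y]_J\in Y_0$ for all
$x,y\in Y_0$. For $x,y\in TU_E$ we have $[x,y]_I\in TM\subseteq Y_0$. Taking
closures again, we see that $I$ is split. The complement of a split set is
split, and so is the intersection of two split sets, because
$$[[x,y]_J,y]_{J'}=[x,y]_{J\cap J'}.$$
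So the split sets form a Boolean algebra. Since $Y_0$ is invariant under
$\varphi$, this algebra is invariant under $i\mapsto i+1$. Its atoms therefore
form a translation invariant partition of $\mathbb{Z}/e$. In other words, they
are the residue classes modulo some divisor $s$ of $e$, and $s>1$ because $I$ is
split.

Let $K'=\F_{r^s}$, and consider a vector $x=\sum_j a_ju_j$ of $V$, with
$a_j\in K'$ and $u_j\in U$. At all indices $i\equiv b\pmod s$, the vector $x$ has
the same components as
$$\sum_j u_j\otimes a_j^{r^b}\in U_E\subseteq Y_0.$$
As every residue class modulo $s$ is split, this gives $x\in Y_0$, and then
$x\in C(L_U)$ by (\ref{rational}). So $\langle U\rangle_{K'}$ defines the same
point set as $U$. Thus $L_U$ is $K'$-linear, a contradiction.
\end{proof}

\section{The proof of Main Theorem 1}

We fix a vector $p$ on a point of $S$, and study the vectors $v$ for which
$\langle p,v\rangle_K$ defines a subline of $S$. Sublines through a fixed point
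are lifted in this way in \cite{VdV}, where they are full line sections of a
blocking set and are therefore determined by two of their points. Our sets need
not have any such secants. Instead, the previous section shows that a typical
point of $S$ carries only a bounded number of lifts. Additive combinatorics then
yields a subspace containing a positive proportion of all these lifts.

The first lemma shows that a positive proportion is enough.

\begin{lemma}\label{closed}
Let $q\geq 2h$, let $S$ meet every line in an $\F_q$-linear set, and let $W$ be
an $\F_q$-subspace of $V$.
\begin{itemize}
\item[(i)] If $W\not\subseteq C(S)$, then $|W\cap C(S)|\leq h|W|/(q-1)$.
\item[(ii)] If $L_W$ is a proper subset of $S$, then $|L_W|\leq 4h|S|/(q-1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $a\in W\setminus C(S)$. There are $(|W|-1)/(q-1)$ affine $\F_q$-lines
of $W$ through $a$. Each lies in a $2$-dimensional $F$-subspace, in which $S$ is
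linear. By Lemma \ref{basic}(iii), each of them contains at most $h$ vectors of
$C(S)$.

(ii) Take $R\in S\setminus L_W$, and let $\ell$ be a line through $R$ that meets
$L_W$. Write $S\cap\ell=L_U$, where $U$ is an $\F_q$-subspace with a point of
weight one. Since $R\in L_U$, we have $U\not\subseteq C(L_W)$. Part (i), applied
to the set $L_W$, gives $|U\cap C(L_W)|\leq h|U|/(q-1)$. Every point of
$L_W\cap\ell$ contains at least $q-1$ non-zero vectors of $U$. Using Lemma
\ref{basic}(iv) and $|S\cap\ell|\geq 2$, we get
$$|L_W\cap\ell|\leq\frac{h|U|}{(q-1)^2}\leq\frac{2h}{q-1}|S\cap\ell|
\leq\frac{4h}{q-1}\big(|S\cap\ell|-1\big).$$
Now sum over all such lines $\ell$.
\end{proof}

The next lemma is a form of the Balog--Szemer\'edi--Gowers theorem for sets that
are invariant under scalars. Its first step is Gowers' argument with a random
neighbourhood \cite{gowers}. We give the details, because the invariance has to
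be preserved.

\begin{lemma}\label{additive}
Let $X$ be a set of $m\geq1$ one-dimensional subspaces of a vector space over a
field $K$ of order $r$. Call two distinct elements $\langle a\rangle_K$,
$\langle b\rangle_K$ of $X$ {\em adjacent} if $\langle a-tb\rangle_K\in X$ for at
least three quarters of the elements $t\in K^*$. Suppose that there are at least
$\gamma m^2$ ordered adjacent pairs, where $\gamma>0$ and
$r-1>2^{60}\gamma^{-24}$. Then there is a $K$-subspace $W$ that contains at least
$\gamma m/2$ elements of $X$, and these elements cover at least
$2^{-15}\gamma^6|W|$ vectors of $W$.
\end{lemma}

\begin{proof}
Adjacency is symmetric and does not depend on the chosen representatives. Call
an ordered pair of elements of $X$ {\em weak} if its members have fewer than
$\gamma^2m/32$ common neighbours. Let $D$ be the neighbourhood of a uniformly
random element of $X$, and let $\beta$ be the number of weak pairs in $D^2$. The
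mean of $|D|^2$ is at least $\gamma^2m^2$, and the mean of $\beta$ is at most
$\gamma^2m^2/32$. So we can fix $D$ such that
$$|D|^2-16\beta\geq\gamma^2m^2/2.$$
Then $|D|\geq\gamma m/\sqrt2$ and $\beta\leq|D|^2/16$. Let $X'$ consist of the
$x\in D$ for which at most $|D|/4$ of the pairs $(x,y)$, $y\in D$, are weak. We
have $|X'|\geq 3|D|/4\geq\gamma m/2$. For any $x,x'\in X'$, there are at least
$|D|/2\geq\gamma m/4$ elements $y$ such that neither $(x,y)$ nor $(x',y)$ is
weak. Hence there are at least $2^{-12}\gamma^5m^3$ walks $x,y_1,y,y_2,x'$.

Let $A$ and $B$ be the sets of non-zero vectors on the elements of $X$ and $X'$
respectively, so that $|A|=(r-1)m$ and $|B|\geq\gamma|A|/2$. Let $a,a'\in B$ lie
on $x,x'$. Choose a walk as above and a non-zero vector $c\in y$. By the
definition of adjacency, at least $(r-1)/2$ non-zero vectors $b_1\in y_1$ satisfy
$a-b_1\in A$ and $b_1-c\in A$. Likewise, at least $(r-1)/2$ non-zero vectors
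$b_2\in y_2$ satisfy $c-b_2\in A$ and $b_2-a'\in A$. The identity
$$a-a'=(a-b_1)+(b_1-c)+(c-b_2)+(b_2-a')$$
thus gives at least $2^{-14}\gamma^5|A|^3$ quadruples in $A^4$ with sum $a-a'$.
Since $B=-B$, it follows that
$$|2B|\leq 2^{14}\gamma^{-5}|A|\leq M|B|,\qquad\mbox{where }M=2^{15}\gamma^{-6}.$$

All sets $jB$ are invariant under $K^*$. If there were a vector
$z\in 3B\setminus 2B$, the translates $B+tz$, $t\in K^*$, would be pairwise
disjoint subsets of $4B$. Theorem \ref{tools}(iii) would then give
$r-1\leq M^4$, contrary to our assumption. So $3B\subseteq 2B$, whence
$4B\subseteq 2B$, and $W=2B$ is a $K$-subspace. It contains $B$, because
$a=ta+(1-t)a$ for $t\neq 0,1$. The bounds $|X'|\geq\gamma m/2$ and
$|B|\geq|W|/M$ complete the proof.
\end{proof}

\begin{theorem}\label{robust}
Let $0<\delta\leq 1$ and $q\geq(16h^{2h}/\delta)^{24}$, and let $K_0$ be a field
with $\F_q\subseteq K_0\subseteq F$. Let $S$ be a point set of $\PG(n,q^h)$ that
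meets every line in an $\F_q$-linear set. Suppose that at least $\delta|S|^3$
ordered triples of points of $S$ span a plane that meets $S$ in a $K_0$-linear
set. Then $S$ is $K_0$-linear.
\end{theorem}

\begin{proof}
We may assume that $N=|S|$ is positive. Put $\gamma=\delta/(2h^{2h})$, so that
\begin{equation}\label{size}
q\geq 2^{72}\gamma^{-24}\qquad\mbox{and}\qquad 2^hh\leq\gamma^{-1}.
\end{equation}
Fix a vector $p$ on every point $P$ of $S$. For a field $K$ with
$K_0\subseteq K\subseteq F$, let
$$X(P,K)=\{\langle v\rangle_K : v\notin Fp,\
\langle p,v\rangle_K\subseteq C(S),\ \nu_K(p,v)\leq h^{h-1}\}.$$
Each element of $X(P,K)$ lies in a point of $S$, and each point of $S$ contains
at most $h^{h-1}$ of them. Let $\alpha(P,K)$ be the number of ordered adjacent
pairs in $X(P,K)$, in the sense of Lemma \ref{additive}.

Let $\Pi$ be a plane such that $S\cap\Pi$ is $K_0$-linear and spans $\Pi$. Among
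the fields containing $K_0$ over which $S\cap\Pi$ is linear, let $K$ be the one
of largest order $r$. By Lemma \ref{basic}(ii), $S\cap\Pi=L_U$ for a $K$-subspace
$U$ with a point of weight one, and Theorem \ref{dichotomy} applies to $U$. Call
$(u,v,w)\in U^3$ {\em regular} if
\begin{itemize}
\item[(a)] $u,v,w$ are independent over $F$;
\item[(b)] the pairs $(u,v)$ and $(u,w)$ are rigid;
\item[(c)] the pair $(u,v-tw)$ is rigid for at least three quarters of the
elements $t\in K^*$.
\end{itemize}
Choose a triple in $U^3$ uniformly at random. As $L_U$ spans $\Pi$, an
$F$-subspace of dimension at most two meets $U$ in a proper $K$-subspace, so (a)
fails with probability at most $3/r$. For each fixed $t$, the pair $(u,v-tw)$ is
uniformly distributed in $U^2$. By Theorem \ref{dichotomy} and Markov's
inequality, (b) and (c) fail with probability at most $2\cdot2^hh/r$ and
$4\cdot 2^hh/r$ respectively. By (\ref{size}), at least half of all triples are
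regular.

Let $(u,v,w)$ be regular, put $P=\langle u\rangle_F$, and write $p=cu$ with
$c\in F^*$. Since $cU\subseteq C(S)$, Lemma \ref{few} shows that
$\langle cv\rangle_K$ and $\langle cw\rangle_K$ are adjacent elements of
$X(P,K)$. It also shows that $P$ has weight one. Hence at most $(r-1)^3$ regular
triples give the same data $(P,\langle cv\rangle_K,\langle cw\rangle_K)$: there
are $r-1$ choices for $u$, this choice determines $c$, and there remain at most
$r-1$ choices for each of $v$ and $w$. So the plane $\Pi$ yields at least
$$\frac{|U|^3}{2(r-1)^3}\geq\frac12|S\cap\Pi|^3$$
such data. These data determine $\Pi$. Summing over all planes $\Pi$ as above, we
obtain
$$\sum_K\sum_{P\in S}\alpha(P,K)\geq\frac12\sum_\Pi|S\cap\Pi|^3
\geq\frac{\delta N^3}{2}.$$
There are at most $h$ fields $K$. So we can fix $K$ and $P$ such that
$\alpha(P,K)\geq\delta N^2/(2h)$. For $m=|X(P,K)|$, we have
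$\alpha(P,K)\leq m^2$ and $m\leq h^{h-1}N$, which gives
$$m\geq\frac{\delta N}{2h}\qquad\mbox{and}\qquad\alpha(P,K)\geq\gamma m^2.$$

By (\ref{size}), Lemma \ref{additive} applies to $X(P,K)$. Let $W$ be the
resulting $K$-subspace. Then
$$|W\cap C(S)|\geq 2^{-15}\gamma^6|W|>\frac{h|W|}{q-1},$$
so $L_W\subseteq S$ by Lemma \ref{closed}(i). Moreover,
$$|L_W|\geq\frac{\gamma m}{2h^{h-1}}\geq\frac{\gamma\delta N}{4h^h}
\geq\frac{\gamma^2N}{2}>\frac{4hN}{q-1}.$$
By Lemma \ref{closed}(ii), $L_W=S$. As $K$ contains $K_0$, the set $S$ is
$K_0$-linear.
\end{proof}

\begin{remark}
The lower bound on $q$ in Theorem \ref{robust} has to grow at least linearly in
$1/\delta$. The Hermitian surface of $\PG(3,q^2)$ meets every line in an
$\F_q$-linear set, and it is not linear, by Remark \ref{hermitian}. It has
$(q^2+1)(q^3+1)$ points and as many tangent planes. Each tangent plane meets it
in a cone over a Baer subline, which is an $\F_q$-linear set of $q^3+q^2+1$
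points. So the condition on triples holds with $\delta=(1+o(1))/q$.
\end{remark}

\noindent{\bf Proof of Main Theorem 1.}
Sections of linear sets are linear. Conversely, suppose that all plane sections
of $S$ are $\F_q$-linear. Then so are all line sections, and we may assume that
$S$ is not contained in a line. Put $N=|S|$. Given a line $\ell$, take a point
$R\in S\setminus\ell$. By Lemma \ref{basic}(i), each line joining $R$ to a point
of $S\cap\ell$ contains at least $q$ points of $S$ other than $R$. Hence
$|S\cap\ell|\leq N/q$ for every line $\ell$, and in particular $N\geq q$. So at
most $N^2+N^3/q\leq N^3/2$ ordered triples of points of $S$ fail to span a plane.
Since $h^{120h}\geq(32h^{2h})^{24}$, we can apply Theorem \ref{robust} with
$\delta=1/2$ and $K_0=\F_q$. \qed

\section{The proof of Main Theorem 2}

In this section $q$ is arbitrary, and we put $Q=q^h\geq 4$. We fix a non-empty
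point set $S$ of $\PG(n,Q)$, write $N=|S|$ and $C=C(S)$, and work under the
following hypothesis.
\begin{itemize}
\item[(H)] Every subspace of dimension less than $Q^{16}$ meets $S$ in an
$\F_q$-linear set.
\end{itemize}
Note that $|C|\leq QN$. Over small fields, Lemma \ref{closed} has to be replaced
by the following weaker statement.

\begin{lemma}\label{closed2}
Assume {\rm (H)}, and let $W$ be an $\F_q$-subspace of $V$.
\begin{itemize}
\item[(i)] If $W\not\subseteq C$, then $|W\setminus C|\geq|W|/Q^2$.
\item[(ii)] If $L_W$ is a proper subset of $S$, then $|L_W|\leq(1-1/Q)N$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Take $a\in W\setminus C$. As $q^{h+1}\leq Q^2$, we may assume that
$\dim W>h+1$. An affine $\F_q$-subspace $\sigma$ of $W$ of dimension $h+1$
through $a$ lies in an $F$-subspace of dimension at most $h+2$. By (H) and Lemma
\ref{basic}(iii), there is a polynomial $f$ of degree at most $h$ on $\sigma$
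that vanishes on $\sigma\cap C$ but not at $a$. Every monomial of $f$ omits one
of the $h+1$ variables, so the values of $f$ on $\sigma$ add up to zero. Hence
$\sigma$ contains a second vector outside $C$. All vectors of $W\setminus\{a\}$
lie in the same number of subspaces $\sigma$, so
$|W\setminus C|\geq|W|/q^{h+1}$.

(ii) Take $R\in S\setminus L_W$, and let $\ell$ be a line through $R$ that meets
$L_W$. Both $|S\cap\ell|$ and $|L_W\cap\ell|$ are $1$ modulo $q$. So at least one
of the at most $Q$ points of $(S\cap\ell)\setminus\{R\}$ is not in $L_W$, and
$|L_W\cap\ell|\leq(1-1/Q)(|S\cap\ell|-1)$. Now sum over $\ell$.
\end{proof}

Put $\varepsilon=Q^{-6}$. For an $\F_q$-subspace $X$ contained in $C$, let
$$A(X)=\{w\in V:w+X\subseteq C\}.$$
This is a subset of $C$ that contains $0$ and is invariant under $\F_q^*$. If
$w\in A(X)$, then $X+\F_qw\subseteq C$ and
\begin{equation}\label{period}
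A(X+\F_qw)\subseteq A(X)\cap(A(X)+w).
\end{equation}
We say that $w$ is {\em stable} for $X$ if $w\in A(X)$ and
$|A(X+\F_qw)|\geq|A(X)|-\varepsilon N$. The next lemma is proved by a sampling
argument of the kind used in property testing \cite{GGR}. For the idea of
finding almost-periods of a set by passing to subsets until the size stops
dropping, compare Sanders \cite{sanders}.

\begin{lemma}\label{sample}
Assume {\rm (H)}. There is an $\F_q$-subspace $X\subseteq C$ such that more than
$(1-\varepsilon)N$ points of $S$ are represented by a vector that is stable for
$X$.
\end{lemma}

\begin{proof}
Suppose not. Put $j=Q/\varepsilon=Q^7$ and $s=Q^{16}$. Fix a vector on every
point of $S$. Choose points $P_1,\dots,P_s$ of $S$ independently and uniformly at
random, and let $p_1,\dots,p_s$ be their fixed vectors.

A {\em pattern} is a sequence of $j$ pairs
$(i,\lambda)\in\{1,\dots,s\}\times F$. It determines the $\F_q$-subspace $X$
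spanned by the corresponding vectors $\lambda p_i$. We say that the pattern {\em
succeeds} if $X\subseteq C$ and each of $P_1,\dots,P_s$ is represented by a
vector that is stable for $X$. For a given pattern, $X$ depends on at most $j$ of
the random points. Conditioning on these points and using our assumption, we see
that the pattern succeeds with probability at most $(1-\varepsilon)^{s-j}$. So
the probability that some pattern succeeds is at most
$$(sQ)^j(1-\varepsilon)^{s-j}\leq\exp\big(17Q^7\ln Q-Q^{10}+Q\big)<1,$$
where the last inequality holds because $Q\geq4$.

On the other hand, some pattern succeeds for every choice of $P_1,\dots,P_s$.
Indeed, by (H) there is an $\F_q$-subspace $U\subseteq C$ that contains a
non-zero vector $u_i$ on each $P_i$. For every subspace $X$ of $U$ we have
$U\subseteq A(X)$. Start with $X=\{0\}$, and as long as some $u_i$ is not stable
for $X$, replace $X$ by $X+\F_qu_i$. The number $|A(X)|$ is initially at most
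$QN$, and it drops by more than $\varepsilon N$ at each step. So the process
stops after at most $j$ steps. Padding with pairs $(1,0)$ if necessary, we obtain
a pattern that succeeds. This is a contradiction.
\end{proof}

\noindent{\bf Proof of Main Theorem 2.}
It suffices to show that (H) implies the linearity of $S$. Take $X$ as in Lemma
\ref{sample}, put $A=A(X)$, and let $G$ be the set of vectors that are stable for
$X$. Then $G$ contains $0$, it is invariant under $\F_q^*$, and
$$G\subseteq A\subseteq C,\qquad N/2\leq|G|\leq|A|\leq QN.$$
The additive group $W$ generated by $G$ is an $\F_q$-subspace. We will show that
$L_W=S$.

By (\ref{period}), $|A\setminus(A+w)|\leq\varepsilon N$ for all $w\in G$. By
induction on $t$, it follows that
\begin{equation}\label{almost}
|A\setminus(A+x)|\leq t\varepsilon N\qquad\mbox{for all }x\in tG.
\end{equation}
As $(12Q+1)\varepsilon\leq 1/4$, every $x\in(12Q+1)G$ satisfies
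$|A\cap(A+x)|\geq|A|/2$. The numbers $|A\cap(A+x)|$, $x\in V$, add up to $|A|^2$,
and therefore
$$|(12Q+1)G|\leq 2|A|\leq 4Q|G|.$$
Suppose that $W\neq(12Q)G$. Then the Cayley graph of $W$ with respect to $G$ has
a vertex $x_i$ at distance exactly $3i$ from $0$, for each $i=0,\dots,4Q$. The
sets $x_i+G$ are $4Q+1$ pairwise disjoint subsets of $(12Q+1)G$, which
contradicts the last inequality. So $W=(12Q)G$.

By (\ref{almost}), we now have $|G\setminus(A+x)|\leq 12Q\varepsilon N$ for all
$x\in W$. For a fixed $g\in G$, exactly $|W\setminus A|$ vectors $x\in W$ satisfy
$g\notin A+x$. Averaging over $x\in W$ gives
$$\frac{|W\setminus C|}{|W|}\leq\frac{|W\setminus A|}{|W|}
\leq\frac{12Q\varepsilon N}{|G|}\leq 24Q^{-5}<Q^{-2}.$$
By Lemma \ref{closed2}(i), $L_W\subseteq S$. Since $W$ contains $G$, we have
$|L_W|>(1-\varepsilon)N\geq(1-1/Q)N$. By Lemma \ref{closed2}(ii), $L_W=S$. \qed

\end{document}
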